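# A direct proof of the Riemann–Hilbert correspondence for Alexander complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei Wu identified Sabbah's Alexander complex of a regular holonomic $\mathcal D$-module $M$ with the relative de Rham complex of $M_*/M_!$, the quotient of the maximal by the minimal extension of $MF^s$. We prove this theorem, and its higher-codimensional version, from textbook $\mathcal D$-module theory. The proof consists of one power series computation and one lemma on commuting nilpotent operators. It uses no Bernstein–Sato ideals, characteristic cycles, relative holonomicity or relative constructibility.

## 1. The theorem

Let $X$ be a complex manifold of dimension $n$, and let $F=(f_1,\dots,f_r)$, $r\ge1$, be holomorphic functions on $X$. Put
$$f=f_1\cdots f_r,\quad D=\{f=0\},\quad D_I=\bigcap_{i\in I}\{f_i=0\},\quad j\colon U=X\setminus D\hookrightarrow X.$$
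Let $S=\mathbb C^r$ and $T=(\mathbb C^*)^r$. Let $\pi\colon X\times S\to X\times T$ be the covering $t_i=e^{-2\pi\sqrt{-1}s_i}$, with group $G=\mathbb Z^r$. For a complex of sheaves $K$ and a closed set $Z$, we write $K_Z$ for $K|_Z$ extended by zero. Let $M$ be a regular holonomic $\mathcal D_X$-module.

**The topological side.** Put $A=\mathbb C[t_1^{\pm1},\dots,t_r^{\pm1}]$. Let $\mathcal L$ be the pullback to $U$, by $F$, of the universal rank one local system of $A$-modules. Its stalks have as $\mathbb C$-basis the branches $b$ of $(\log f_1,\dots,\log f_r)$, and $t_i$ adds $2\pi\sqrt{-1}$ to $b_i$. Sabbah's complexes are defined by
$$\mathcal P=Rj_*(\mathrm{DR}M|_U\otimes_{\mathbb C}\mathcal L),\qquad \psi_F(\mathrm{DR}M)=\mathcal P_D,\qquad \psi_{D_I}(\mathrm{DR}M)=\mathcal P_{D_I}.$$
The analytic sheafification of a complex $K$ of $A$-modules on $X$ is $\widetilde K=K\boxtimes_A\mathcal O_T$.

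**The $\mathcal D$-module side.** Put $\mathcal O=\mathcal O_{X\times S}$ and $\mathcal R=\mathcal D_{X\times S/S}$. For $\mathcal R$-modules, $\mathrm{DR}$ and $\mathbb D$ denote the relative de Rham and duality functors, with the usual shift by $n$. Put
$$M_*=\mathcal O[1/f]F^s\otimes_{\mathcal O_X}M,\qquad M'=\mathcal O[1/f]F^{-s}\otimes_{\mathcal O_X}\mathbb DM,\qquad M_!=\mathbb DM'.$$
An element $a\in G$ acts by $s\mapsto s+a$ and $F^{\pm s}\mapsto F^{\pm a}F^{\pm s}$. There is a natural morphism $c\colon M_!\to M_![1/f]\simeq M_*$; see (1) below.

**Theorem** (Wu [W21, Theorems 1.1 and 1.2]).

1. *The module $M_*$ is coherent, $M_!$ is a coherent module in degree $0$, and $c$ is injective.*
2. *For $\Psi_F(M)=M_*/M_!$ there is a natural isomorphism*
$$\pi_*^G\,\mathrm{DR}\,\Psi_F(M)\simeq\widetilde\psi_F(\mathrm{DR}M).$$
3. *For every $I\subseteq\{1,\dots,r\}$ there are natural isomorphisms*
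$$\pi_*^G\,\mathrm{DR}\,\mathbb D R\Gamma_{[D_I\times S]}(\mathbb DM_*)\simeq \mathrm{DR}\,\mathbb D R\Gamma_{[D_I\times T]}(\pi_*^G\mathbb DM_*)\simeq\widetilde\psi_{D_I}(\mathrm{DR}M).$$

The isomorphisms hold in the derived category of sheaves of $\mathcal O_T$-modules on $X\times T$. Wu writes $\mathcal M(*D_F^{(r)})$ and $\mathcal M(!D_F^{(r)})$ for $M_*$ and $M_!$. His $(\mathbb D\mathcal M)(!D_F^{(r)})$, formed with $F^{-s}$, is $\mathbb DM_*$.

### Previous work

For $r=1$ the comparison is due to Kashiwara [K83] and Malgrange [Mal], and part 1 to Beilinson and Bernstein (see [BG]). Sabbah [S90] proved a comparison after completing at a point of $T$. Wu's proof of the full theorem applies the classical Riemann–Hilbert correspondence for each value of $s$. It also uses:

- Sabbah's Bernstein–Sato theorem for several functions [S87];
- Maisonobe's relative holonomicity theorem [Mai], and a formula for relative characteristic cycles;
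- Cohen–Macaulayness and a relative Gabber–Kashiwara filtration, for part 1;
- the relative constructibility, Nakayama and duality theorems of Monteiro Fernandes and Sabbah [MS], for parts 2 and 3.

The later generalization [W26] rests on the relative Riemann–Hilbert correspondence [FMS] and a logarithmic characteristic cycle formula. Davis and Yang [DY] prove a duality theorem for $\mathcal D_X[s]$-lattices, related to part 1, by developing multivariate $V$-filtrations.

### What is new

The theorem is Wu's. Our contribution is a short proof of all three parts that uses none of the results listed above.

- The comparison is reduced to a vanishing statement, Proposition 1. Adjoining the symbols $\log f_i$ turns it into a statement about ordinary $\mathcal D$-modules. The classical reduction to normal crossings [De, K76, K84], also used in [FMS, DY], then applies. What remains is to divide Laurent coefficients by functions of modulus at least $1$.
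- Concentration in degree $0$ and injectivity both follow from the elementary Lemma 2, which I have not seen elsewhere.

## 2. Classical facts used

A bounded complex is called coherent, or good, if its cohomology is. A $\mathcal D$-module is *good* if it is coherent and is a sum of $\mathcal O$-coherent subsheaves on each relatively compact open set. We write $p^*M=\mathcal O\otimes_{\mathcal O_X}M$.

**(A) Direct images** ([K03, Chapter 4], [KS16, §1.2]). Duality preserves goodness. Let $g\colon Y\to X$ be a proper map of complex manifolds and $V$ a good complex of $\mathcal D_Y$-modules. Then $g_+V$ is good, and
$$\mathbb Dg_+V\simeq g_+\mathbb DV,\qquad \mathrm{DR}\,g_+V\simeq Rg_*\mathrm{DR}\,V,\qquad p^*g_+V\simeq(g\times\mathrm{id}_S)_+p^*V.$$
Also $\mathcal K\otimes g_+V\simeq g_+(g^*\mathcal K\otimes V)$ for every $\mathcal O_X$-flat $\mathcal D_X$-module $\mathcal K$.

**(B) Resolution** ([K84]; see the proof of [KS16, Lemma 4.1.4]). Regular holonomicity is preserved by subquotients, localization and inverse image. Suppose that $M=M[1/f]$ and that $Z=\operatorname{supp}M$ has dimension $d$ at $x$. Near $x$ there are a multiple $\phi$ of $f$, a proper map $g\colon Y\to X$ from a manifold, and a good $\mathcal D_Y$-module $V$ such that:

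- $\dim(Z\cap\{\phi=0\})<d$ and $g_+V\simeq M[1/\phi]$;
- in suitable local coordinates on $Y$, we have $\{\phi\circ g=0\}=\{y_1\cdots y_k=0\}$, and $V$ is an iterated extension of modules $\mathcal O_Y[1/y_1\cdots y_k]\,y^a$ with $a\in\mathbb C^k$.

We recall the construction. No component of $Z$ lies in $D$, since $M$ has no $f$-torsion. So we can choose $\phi$, satisfying the dimension bound, such that off $\{\phi=0\}$ the set $Z$ is smooth of dimension $d$ and $M$ is the direct image of a flat bundle on it. Take a Hironaka resolution $g$ of the $d$-dimensional part of $Z$ that is an isomorphism where $\phi\ne0$ and makes $\{\phi\circ g=0\}$ a normal crossing divisor. Then $V=Lg^*M[1/\phi][d-n]$ is a regular meromorphic connection, and it has the stated form by [De]. The adjunction $g_+V\to M[1/\phi]$ is an isomorphism, because its cone is coherent and supported on $\{\phi=0\}$, and $\phi$ acts invertibly on it.

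**(C) Künneth formula for $\mathrm{DR}$** ([HTT, §§4.6–4.7], with second factor $\mathcal D_S$). If $M$ is holonomic, then $\mathrm{DR}M$ is constructible, and the natural map $\mathrm{DR}M\boxtimes_{\mathbb C}\mathcal O_S\to\mathrm{DR}_{X\times S/S}(p^*M)$ is a quasi-isomorphism.

**(D) Künneth formula for sheaves** ([KS90, Propositions 3.4.4, 8.4.9, 8.4.10]). Constructible complexes of $A$-modules are stable under $Rj_*j^{-1}$ and Verdier duality $\mathbf D$, and satisfy biduality. For such a complex $K$,
$$\widetilde K\simeq R\mathcal Hom_A(p^{-1}\mathbf DK,\,q^!\mathcal O_T),$$
where $p,q$ are the projections of $X\times T$.

We also need a formal remark. For a coherent $\mathcal R$-complex $E$, the complex $(\mathbb DE)[1/f]$ is the dual of $E[1/f]$ over $\mathcal R[1/f]$. In particular it depends only on $E[1/f]$. Duality commutes with $p^*$ by flatness. It exchanges tensoring by the invertible connection $\mathcal O[1/f]F^s$ with tensoring by its inverse. Hence
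$$(\mathbb DM_*)[1/f]\simeq M',\qquad M_![1/f]\simeq M_*,\tag{1}$$
provided that $M_*$, respectively $M'$, is coherent. These isomorphisms are canonical and $G$-equivariant.

## 3. Vanishing along the divisor

Let $h$ be a product of some of the $f_i$. Put $H=\{h=0\}$ and $M^h=(\mathbb DM_*)[1/h]$.

**Proposition 1.** *For every regular holonomic $M$:*

(a) *$M_*$ and $M^h$ are coherent;*

(b) *$R\Gamma_{D\times S}\,\mathrm{DR}\,M_*=0$;*

(c) *$(\mathrm{DR}\,\mathbb DM^h)|_{H\times S}=0$.*

*Proof.* The assertions are local on $X\times S$ and make sense for complexes $M$. The functor $M\mapsto M_*$ is exact. So if they hold for two terms of a distinguished triangle, they hold for the third.

**Step 1: monomials.** Suppose that, in coordinates $y_1,\dots,y_n$, we have $M=\mathcal O_X[1/y_1\cdots y_k]\,y^a$ and each $f_i$ is a unit times a monomial in $y_1,\dots,y_k$. Restrict $s$ to a bounded open set $B$.

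Put $\theta_i=y_i\partial_i$. For a tuple $\mu=(\mu_1,\dots,\mu_k)$ of affine functions of $s$, let
$$N(\mu)=\mathcal R\big/\mathcal R(\theta_1-\mu_1,\dots,\theta_k-\mu_k,\partial_{k+1},\dots,\partial_n).$$
These $n$ operators commute and their symbols form a regular sequence, so their Koszul complex resolves $N(\mu)$. The adjoint of $\theta_i$ is $-\theta_i-1$. With $\mathbf 1=(1,\dots,1)$, it follows that $\mathbb DN(\mu)\simeq N(-\mu-\mathbf 1)$ and, up to shift,
$$\begin{aligned}
\mathrm{DR}\,\mathbb DN(\mu)&\simeq\operatorname{Kos}\big(\mathcal O;\ (\theta_i-\mu_i)_{i\le k},\ (\partial_i)_{i>k}\big),\\
\mathrm{DR}\,N(\mu)&\simeq\operatorname{Kos}\big(\mathcal O;\ (\theta_i+\mu_i+1)_{i\le k},\ (\partial_i)_{i>k}\big).
\end{aligned}$$
Recall that a Koszul complex is acyclic if one of its operators is bijective.

Let $e_i$ be the $i$-th unit vector. We claim that, for $i\le k$,
$$N(\mu)[1/y_i]\simeq N(\mu-me_i)\qquad(m\gg0).\tag{2}$$
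Indeed, $\mathcal R[1/y_i]=\bigcup_m\mathcal Ry_i^{-m}$ and $y_i^{-m}\theta_i=(\theta_i+m)y_i^{-m}$. So the left side is the direct limit of the $N(\mu-me_i)$ under the maps $1\mapsto y_i$. The map $1\mapsto\partial_i$ goes in the opposite direction, and both composites are multiplication by $\mu_i-m$. This function is invertible on $B$ for large $m$, which proves (2).

For a unit $u$, the power $u^{s_i}$ is locally an invertible holomorphic function. Thus $M_*$ has the form $\mathcal O[1/y_1\cdots y_k]\,y^\mu=N(\mu)[1/y_1\cdots y_k]$. Applying (2), and changing $\mu$ accordingly, we obtain on $B$:

- $M_*\simeq N(\mu)$, with $\operatorname{Re}\mu_i\le-1$ for all $i\le k$;
- $M^h\simeq N(\nu)$, with $\operatorname{Re}\nu_i\le-1$ whenever $y_i$ divides $h$.

This proves (a).

Suppose that $y_i$ divides $h$. On a germ $\sum_{m\ge0}a_my_i^m$ at a point of $\{y_i=0\}$, the operator $\theta_i-\nu_i$ multiplies $a_m$ by $m-\nu_i$. Since $|m-\nu_i|\ge1$, dividing by these factors preserves convergence. So the operator is bijective, and (c) follows.

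For $i\le k$, the complex $R\Gamma_{\{y_i=0\}}\mathcal O$ is concentrated in degree $1$. Its germs are the series $\sum_{m\le-1}a_my_i^m$ converging for $y_i\neq0$ near the given point. The operator $\theta_i+\mu_i+1$ multiplies $a_m$ by $m+\mu_i+1$, again of modulus at least $1$, so it is bijective. Thus $R\Gamma_Z\mathrm{DR}\,M_*=0$ for $Z=\{y_i=0\}$, and hence for every closed subset $Z$ of it. Mayer–Vietoris gives (b).

**Step 2: proper direct images.** Let $g\colon Y\to X$ be proper. Let $V$ be a good $\mathcal D_Y$-module satisfying (a)–(c) for $F\circ g$ and $h\circ g$. We prove (a)–(c) for $M=g_+V$. We also write $g$ for $g\times\mathrm{id}_S$.

To use (A), we pass to ordinary $\mathcal D$-modules by setting $E^\sharp=\mathcal D_{X\times S}\otimes_{\mathcal R}E$. The sheaf $\mathcal D_{X\times S}$ is free over $\mathcal R$ on the monomials $\partial_s^\beta$. Hence $\sharp$ is exact and faithful, and it preserves and detects coherence. It commutes with inverting $h$. For coherent $E$, extension of scalars gives
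$$\mathrm{DR}_{X\times S}(E^\sharp)\simeq\mathrm{DR}\,E,\qquad \mathbb D(E^\sharp)\simeq(\mathbb DE)^\sharp[r].$$

Consider the $\mathcal O$-flat $\mathcal D_{X\times S}$-module
$$\mathcal K_F=\mathcal O[1/f][\ell_1,\dots,\ell_r]F^s,$$
where the indeterminate $\ell_i$ is differentiated as $\log f_i$, and $\partial_{s_i}F^s=\ell_iF^s$. The natural map $(M_*)^\sharp\to\mathcal K_F\otimes p^*M$ sends $\partial_s^\beta\otimes e$ to $\ell^\beta e$ plus terms of lower degree in $\ell$. So it is an isomorphism. The same holds on $Y$, and $g^*\mathcal K_F=\mathcal K_{F\circ g}$. Therefore (A) gives
$$(M_*)^\sharp\simeq g_+\big((V_*)^\sharp\big).$$

The objects $(V_*)^\sharp$ and $(V^{h\circ g})^\sharp$ are coherent by hypothesis. They are good, because duality preserves goodness, and being a sum of coherent subsheaves is preserved by $p^*$, by tensoring with $\mathcal K_{F\circ g}$ and by localization. So $M_*$ is coherent. Dualizing and inverting $h$, we get from (A)
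$$(M^h)^\sharp\simeq g_+\big((V^{h\circ g})^\sharp\big),$$
which proves (a). Applying (A) once more,
$$\mathrm{DR}\,M_*\simeq Rg_*\mathrm{DR}\,V_*,\qquad \mathrm{DR}\,\mathbb DM^h\simeq Rg_*\mathrm{DR}\,\mathbb DV^{h\circ g}.$$
Now (b) follows from $R\Gamma_ZRg_*=Rg_*R\Gamma_{g^{-1}Z}$, and (c) from proper base change.

**Step 3: induction on $\dim\operatorname{supp}M$.** The case $M=0$ is trivial. Since $M_*$ depends only on $M[1/f]$, we may assume $M=M[1/f]$ and apply (B). By Steps 1 and 2, the proposition holds for $M[1/\phi]$. The kernel and cokernel of $M\to M[1/\phi]$ have support of smaller dimension, so it holds for them too. Hence it holds for $M$. ∎

Take $h=f$. By (1), $M^f\simeq M'$. So $M'$ and $M_!$ are coherent, and (c) becomes
$$(\mathrm{DR}\,M_!)|_{D\times S}=0.\tag{3}$$

## 4. The minimal extension is a submodule

Fix $x\in X$. Put $O=\mathcal O_{X,x}$, and let $R$ be the noetherian ring $\mathcal D_{X,x}[s]$. Let $\sigma$ be its automorphism $s\mapsto s+\mathbf 1$. Call a pair $(P,\tau)$ *admissible* if:

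- $P$ is a finitely generated left $R$-module;
- $\tau\colon P\to P$ is additive and $\tau(\xi v)=\sigma(\xi)\tau(v)$ for $\xi\in R$;
- $\tau-f$ is locally nilpotent, meaning that every element is killed by some power of it.

**Lemma 2.** *Let $(P,\tau)$ be admissible, with $\tau$ injective. Then for every $i$, the function $f$ acts bijectively on the right $R$-module*
$$\varinjlim_k\operatorname{Ext}^i_R(\tau^kP,R).$$

*Proof.* Let $\lambda$ and $\rho$ be left and right multiplication by $f$ on $R$. The operator $\lambda-\rho$ lowers the order, and $\sigma^{\pm1}-1$ lowers the degree in $s$. So they are locally nilpotent.

Let $W$ be a finite free $O$-module with an endomorphism $u$ such that $u-f$ is nilpotent. Then $(R\otimes_OW,\sigma\otimes u)$ is admissible, because
$$\sigma\otimes u-\lambda\otimes1=(\sigma-1)\otimes u+1\otimes(u-f)+(\rho-\lambda)\otimes1$$
is a sum of commuting locally nilpotent operators.

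Every admissible pair is a quotient of such a pair. To see this, choose generators $v_1,\dots,v_m$ killed by $(\tau-f)^e$. Take $W=(O[u]/(u-f)^e)^m$, and send $u^a$ in the $l$-th summand to $\tau^av_l$. The kernel of the resulting surjection is again admissible. So $(P,\tau)$ has a free resolution $(L_\bullet,\tau)$ by pairs of this kind.

Define an endomorphism of the complex $\operatorname{Hom}_R(L_\bullet,R)$ by $\tau^*\varphi=\sigma^{-1}\circ\varphi\circ\tau$. On the term $\operatorname{Hom}_R(R\otimes_OW,R)=W^\vee\otimes_OR$, it equals $u^\vee\otimes\sigma^{-1}$, while $f$ acts as $1\otimes\rho$. These two operators commute, and
$$\tau^*-f=u^\vee\otimes(\sigma^{-1}-1)+(u^\vee-f)\otimes1+1\otimes(\lambda-\rho)$$
is locally nilpotent. The same then holds on $E=\operatorname{Ext}^i_R(P,R)$.

The module $\tau^kP$ is resolved by $L_\bullet$ with $R$ acting through $\sigma^{-k}$, and the inclusion $\tau^{k+1}P\subset\tau^kP$ lifts to $\tau$. Thus $\varphi\mapsto\sigma^{-k}\circ\varphi$ identifies the direct system of the lemma, compatibly with $f$, with
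$$E\xrightarrow{\tau^*}E\xrightarrow{\tau^*}E\to\cdots.$$
On its limit $\tau^*$ is bijective. Since $f$ differs from $\tau^*$ by a commuting locally nilpotent operator, $f$ is bijective too. ∎

**Proof of part 1 of the Theorem.** Coherence was proved in §3. For the rest, we take stalks at a point $z=(x,\alpha)$ and omit $z$ from the notation for modules. The ring $\mathcal R_z$ is flat over $R$ on both sides, since $\mathcal O_z$ is flat over $O[s]$.

Let $v_1,\dots,v_m$ generate $M_x$ over $\mathcal D_{X,x}$. Put
$$P=\sum_lR\,v_lF^s\subset M_x[1/f][s]F^s,\qquad \tau\big(v(s)F^s\big)=f\,v(s+\mathbf 1)F^s.$$
This is the classical shift operator (see [K76]). It is injective and $\sigma$-semilinear, it preserves $P$, and $\tau-f$ lowers the degree in $s$. So Lemma 2 applies.

Let $Q_k=\mathcal R_z\otimes_R\tau^kP$. By flatness, this is the submodule of $M_*$ generated by the elements $f^kv_lF^s$. In particular $Q_k[1/f]=M_*$. Let $Q\subset M_*$ be the image of $H^0(c)$. We claim that
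$$Q=Q_k\qquad(k\gg0).$$
By (1), $Q[1/f]=M_*$, so $Q_k\subset Q$ for large $k$. Conversely, $C=M_*/Q_k$ is finitely generated and $C[1/f]=0$, so $(\mathbb DC)[1/f]=0$. Since $M'$ is an $\mathcal R_z[1/f]$-module, in the derived category we have
$$\operatorname{Hom}(M_!,C)=\operatorname{Hom}(\mathbb DC,M')=\operatorname{Hom}\big((\mathbb DC)[1/f],M'\big)=0.$$
So the composite $M_!\to M_*\to C$ vanishes, and $Q\subset Q_k$. This proves the claim.

By the claim and flatness,
$$\operatorname{Ext}^i_{\mathcal R_z}(Q,\mathcal R_z)=\Big(\varinjlim_k\operatorname{Ext}^i_R(\tau^kP,R)\Big)\otimes_{O[s]}\mathcal O_z.$$
By Lemma 2, $f$ acts bijectively on all these modules. Therefore, using (1),
$$\mathbb DQ\simeq(\mathbb DQ)[1/f]\simeq(\mathbb DM_*)[1/f]\simeq M'.$$
Biduality gives $M_!\simeq Q$. So $M_!$ is a module without $f$-torsion, and the localization map $c$ is injective. ∎

## 5. The comparison

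The functors $\pi^{-1}$ and $\pi_*^G$ are inverse equivalences between sheaves on $X\times T$ and $G$-equivariant sheaves on $X\times S$. Since $\pi$ is a local isomorphism, they commute with $\mathrm{DR}$, $\mathbb D$ and algebraic local cohomology. This gives the first isomorphism of part 3. From now on we regard all modules as living on $X\times T$ and omit $\pi_*^G$. The results of §§3–4 are local, so they hold there.

We first construct a natural isomorphism
$$\widetilde{\mathcal P}\simeq\mathrm{DR}\,M_*.\tag{4}$$
For a local branch $b$ of $\log F$ on $U$, put $\varepsilon_b=e^{-s\cdot b}F^s$. This is a $G$-invariant horizontal generator of $\mathcal O F^s$. Adding $2\pi\sqrt{-1}$ to $b_i$ multiplies it by $t_i$. So on $U\times T$ there is a well-defined morphism of complexes
$$(\mathrm{DR}M\otimes\mathcal L)\boxtimes_A\mathcal O_T\longrightarrow\mathrm{DR}\,M_*,\qquad \omega\otimes b\otimes\varphi\longmapsto\varphi\,\varepsilon_b\otimes\omega.$$
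Once a branch is chosen, it is the map in (C). Hence it is a quasi-isomorphism.

Both sides of (4) are killed by $R\Gamma_{D\times T}$. For the right side, this is Proposition 1(b). For the left side, note that $\mathcal P=Rj_*j^{-1}(\mathrm{DR}M\otimes j_!\mathcal L)$ is constructible and that $\mathbf D\mathcal P=j_!\mathbf D(\mathcal P|_U)$ vanishes on $D$. So (D) gives
$$R\Gamma_{D\times T}\widetilde{\mathcal P}\simeq R\mathcal Hom_A\big((p^{-1}\mathbf D\mathcal P)_{D\times T},\,q^!\mathcal O_T\big)=0.$$
Thus each side is the derived direct image of its restriction to $U\times T$. The quasi-isomorphism therefore extends uniquely to an isomorphism (4), which is $\mathcal O_T$-linear and natural in $M$.

**Proof of part 2.** The module $\Psi_F(M)=M_*/M_!$ is supported on $D\times T$. By (3) and (4),
$$\mathrm{DR}\,\Psi_F(M)\simeq\big(\mathrm{DR}\,\Psi_F(M)\big)_{D\times T}\xleftarrow{\ \sim\ }(\mathrm{DR}\,M_*)_{D\times T}\simeq\widetilde{\mathcal P}_{D\times T}=\widetilde\psi_F(\mathrm{DR}M).\qquad∎$$

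**Proof of part 3.** Put $Z=D_I\times T$ and
$$E=R\Gamma_{[Z]}\mathbb DM_*=\mathbb DM_*\otimes\bigotimes_{i\in I}\big[\mathcal O\to\mathcal O[1/f_i]\big].$$
The cone of $E\to\mathbb DM_*$ is an iterated extension of shifts of the $M^h$, where $h=\prod_{i\in J}f_i$ and $\emptyset\ne J\subseteq I$. By Proposition 1(a), $E$ is coherent. Each such $h$ vanishes on $D_I$. So by Proposition 1(c), the induced map $\mathrm{DR}\,M_*\to\mathrm{DR}\,\mathbb DE$ is an isomorphism on $Z$. Its target is supported on $Z$. Hence, by (4),
$$\mathrm{DR}\,\mathbb DE\simeq(\mathrm{DR}\,M_*)_Z\simeq\widetilde{\mathcal P}_Z=\widetilde\psi_{D_I}(\mathrm{DR}M).\qquad∎$$
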